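# Existence of Tropical R Maps for Affine Geometric Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Nakashima and Okado constructed tropical R maps for six series of affine geometric crystals. From the connectedness of the ultra-discretized products they deduced uniqueness, once the value at one point is prescribed. We show that connectedness also implies existence. For $\mathfrak g\ne A_1^{(1)},A_2^{(2)}$, every family of positive affine geometric crystals with product structure and connected ultra-discretized products has a tropical R map, after the functions $\gamma_i$ are multiplied by constants. This map is subtraction-free, and it is unique without normalization. The proof extracts an M-matrix from the axioms.

## 1. Introduction

Two irreducible finite-dimensional modules over a quantum affine algebra have an R-matrix at generic spectral parameters. No model of the modules is needed to know this. For geometric crystals, introduced in [BK] and extended to Kac–Moody algebras in [N], the corresponding object is the tropical R map. It is a system of isomorphisms $X\times Y\to Y\times X$ satisfying the Yang–Baxter equation.

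Tropical R maps have been obtained from explicit models. They were found for types $A_n^{(1)}$ and $D_n^{(1)}$ in [Y] and [KOTY], by refactorizing a product of two M-matrices. Kashiwara, Nakashima and Okado [KNO2] added the types $B_n^{(1)}$, $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$ by folding. Frieden [F] treated all nodes in type A. Further affine geometric crystals are studied in [KNO1], [MN], [O], and R-matrices for glued cluster seeds in [FL]. A general statement is available for uniqueness. By [KNO2, Theorems 3.3 and 9.7], if the ultra-discretization of $X\times Y$ is connected, then a tropical R map is determined by its value at one point.

In this paper we prove an existence theorem for arbitrary families.

**Main Theorem.** *Let $\mathfrak g\neq A_1^{(1)},A_2^{(2)}$ be an affine Lie algebra, and let $\mathcal F$ be a family of positive $\mathfrak g$-geometric crystals. Assume:*

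*(a) every power $X^p$ of a member is a geometric crystal;*

*(b) every finite product of members has a connected ultra-discretization.*

*Then all finite products of members are geometric crystals, and the following hold.*

1. *Between two such products there is at most one isomorphism, and it is positive.*
2. *After the functions $\gamma_i$ of each member are multiplied by suitable positive constants, $\mathcal F$ has a tropical R map.*
3. *Rescale $\gamma_0$ so that $\prod_i\gamma_i^{a_i}=1$ on each member. Then a member $X$ is determined up to isomorphism by a finite system $\mathbf d_X$ of dominant coweights and a lift $n_X$ of an element of the extended affine Weyl group. Moreover $X\times Y\cong Y\times X$ if and only if $n_Xn_Y=n_Yn_X$.*

Condition (a) belongs to the definition of a tropical R map. Condition (b) is the connectedness used in [KNO2], where both conditions are stated for the six series with positive parameters. By (1), the R map ultra-discretizes to an isomorphism of crystals. In §6.4 we add complex spectral parameters, and we show that the constants in (2) cannot be omitted and that (2) fails in indefinite type.

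The types $A_1^{(1)}$ and $A_2^{(2)}$ have no Verma relations, so (a) is empty. For them the theorem holds with (a) replaced by condition (S) of §2.2. We do not determine which pairs $(\mathbf d,n)$ come from positive geometric crystals.

Let us outline the proof. In §3 we sharpen the prehomogeneity criterion of [KNO2]. In §4 we show that the Verma relations on all powers of $X$ force the Serre relations. This is a converse to the fact that unipotent crystals can be multiplied [BK]. Thus the positive part $\mathfrak n$ of $\mathfrak g$ acts on $X$. In §5 we show that passing through a point of $X$ maps its isotropy subalgebra back into $\mathfrak n$, and that this map is conjugation by a rational loop. This loop is the M-matrix. The R map is then given by refactorization, as in [Y], [KOTY], [F]. For the link between geometric crystals and modifications of bundles on $\mathbb P^1$, see [HNY] and [LT].

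## 2. Geometric Crystals and Crystals

### 2.1. Geometric crystals

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\mathfrak g$, and let $\delta=\sum a_i\alpha_i$ be the null root. Let $E_i,F_i$ be the Chevalley generators, and let $\mathfrak n$ be the subalgebra generated by the $E_i$. It is presented by the Serre relations.

A *pre-geometric crystal* is an irreducible complex variety $X$ with rational $\mathbb C^\times$-actions $e_i$ and non-zero rational functions $\gamma_i,\varepsilon_i$ such that
$$\gamma_j(e_i^cx)=c^{a_{ij}}\gamma_j(x),\qquad \varepsilon_i(e_i^cx)=c^{-1}\varepsilon_i(x).$$
It is a *geometric crystal* if the Verma relations hold; they are recalled in §4.2. Put $\varphi_i=\gamma_i\varepsilon_i$. The product of two pre-geometric crystals is defined by
$$\gamma_i(x,y)=\gamma_i(x)\gamma_i(y),\qquad \varepsilon_i(x,y)=\varepsilon_i(x)+\frac{\varepsilon_i(y)}{\gamma_i(x)},$$
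$$e_i^c(x,y)=(e_i^{c_1}x,\ e_i^{c/c_1}y),\qquad c_1=\frac{c\varphi_i(x)+\varepsilon_i(y)}{\varphi_i(x)+\varepsilon_i(y)}.\tag{2.1}$$
A product of geometric crystals need not be a geometric crystal [BK2, Remark 2.21].

An *isomorphism* is a birational map that commutes with the $e_i^c$ and preserves the $\gamma_i$ and $\varepsilon_i$. A *tropical R map* on a family is a system of isomorphisms $R_{XY}\colon X\times Y\to Y\times X$ satisfying the Yang–Baxter equation and $R_{YX}R_{XY}=\mathrm{id}$. A *rescaling* of $X$ is obtained by multiplying the $\gamma_i$ and $\varepsilon_i$ by non-zero complex constants.

A rational map between tori is *positive* if its coordinates are ratios of polynomials with positive coefficients. We call $X$ *positive* if it is birationally identified with a torus $T=(\mathbb C^\times)^d$ on which $e_i,\gamma_i,\varepsilon_i$ are positive. Put $T_+=\mathbb R_{>0}^d$. Replacing $(\times,+)$ by $(+,\max)$ gives a crystal $\mathcal{UD}(X)$ on $\mathbb Z^d$, with operators $\tilde e_i^{\,k}$ $(k\in\mathbb Z)$. Products of positive crystals are positive. Rescaling by positive constants does not change the ultra-discretization of any product.

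### 2.2. Vector fields

Define a rational action of the additive group by $x_i(s)\cdot x=e_i^{1+s\varepsilon_i(x)}x$. Then (2.1) becomes
$$x_i(s)\cdot(x,y)=(x_i(s)\cdot x,\ x_i(s')\cdot y),\qquad s'=\frac{s}{\gamma_i(x)(1+s\varepsilon_i(x))}.\tag{2.2}$$
Let $D_i$ be the derivation $D_if=-\frac{d}{ds}f(x_i(s)\cdot x)|_{s=0}$. Then
$$D_i\gamma_j=-a_{ij}\varepsilon_i\gamma_j,\qquad D_i\varepsilon_i=\varepsilon_i^2,\qquad D_i^{X\times Y}=D_i^X+\gamma_i(x)^{-1}D_i^Y.\tag{2.3}$$
We write $X^\circ$ for a smooth dense open set on which the $D_i$, $\gamma_i^{\pm1}$ and $\varepsilon_i^{\pm1}$ are regular. Consider the following condition.

**(S)** The elements $D_i+\gamma_i^{-1}E_i$ of $\operatorname{Der}\mathbb C(X)\ltimes(\mathbb C(X)\otimes\mathfrak n)$ satisfy the Serre relations.

Under (S) we get a Lie homomorphism $v\mapsto D_v+\rho(v)$ on $\mathfrak n$. Thus
$$\rho([v,w])=D_v\rho(w)-D_w\rho(v)+[\rho(v),\rho(w)].\tag{2.4}$$
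Let $\rho_x\colon\mathfrak n\to\mathfrak n$ be the value of $\rho$ at $x\in X^\circ$. For $v$ of weight $\beta=\sum k_i\alpha_i$, induction shows that $\rho_x(v)$ equals $\prod\gamma_i(x)^{-k_i}v$ plus terms of smaller height. In particular $\rho_x$ is bijective.

Condition (S) is preserved by rescalings. It is also preserved by products, and (2.3) gives
$$D_v^{X\times Y}=D_v^X+D^Y_{\rho_x(v)},\qquad \rho_{(x,y)}=\rho_y\circ\rho_x.\tag{2.5}$$

## 3. Prehomogeneous Geometric Crystals

We call $X$ *transitive* if the $D_i$ and their iterated brackets span the tangent space at a generic point. In that case we shrink $X^\circ$ so that they span everywhere on it. By Chow's theorem, any two points of $X^\circ$ are then joined by the local flows $x_i(s)$.

For $b\in\mathbb Z^d$ put $t^by=(t^{b_1}y_1,\dots,t^{b_d}y_d)$. A birational self-map $\Phi$ of $T$, defined over $\mathbb C(t)$, *carries $b$ to $b'$* if
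$$(t,y)\longmapsto\bigl(t,\ t^{-b'}\Phi(t^by)\bigr)\tag{3.1}$$
is a local isomorphism at the generic point of $\{\infty\}\times T$. This notion is compatible with composition.

If $X$ is positive, then $e_i^{t^k}$ carries $b$ to $\tilde e_i^{\,k}b$. Indeed, leading terms of positive expressions do not cancel on $T_+$. So (3.1) and its inverse are regular along $\{\infty\}\times T_+$ and preserve this set.

The next proposition uses the Newton polytope argument of [KNO2, Theorem 3.3]. The additional point is that complex rescalings are allowed.

**Proposition 3.1.** *Let $X=X_1\times\dots\times X_p$ be a product of positive pre-geometric crystals, and assume that $\mathcal{UD}(X)$ is connected.*

1. *For any rescalings $X_j'$ of the $X_j$, the product $X'=X_1'\times\dots\times X_p'$ is transitive.*
2. *The set $T_+$ is a single orbit of the maps $e_i^c$ of $X$ with $c>0$.*

*Proof.* (1) On each $X_j$, the map $e_i^\kappa$ with $\kappa\in\mathbb C^\times$ carries $b$ to $b$. To see this, regard $\kappa$ as a variable in (3.1). We get a local isomorphism at $t=\infty$, $\kappa=1$ and positive $y$. This gives the claim for all but finitely many $\kappa$, and every $\kappa$ is a product of two such values.

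By (2.2), $e_i^c$ acts on a product as $e_i^{c_1}\times\dots\times e_i^{c_p}$, where the $c_j$ depend only on $c$ and the ratios $\varphi_i(x_j)/\varepsilon_i(x_{j+1})$. Rescaling multiplies these ratios by constants. The map $e_i^{\kappa_1}\times\dots\times e_i^{\kappa_p}$ multiplies them by $\kappa_j\kappa_{j+1}$. So the action $e_i$ on $X'$ is conjugate, by a map of this form, to the action $e_i$ on $X$. Hence $e_i^{t^k}$ carries $b$ to $\tilde e_i^{\,k}b$ on $X'$ as well.

Take $x$ outside a countable union of proper subvarieties. Choose a word $(i_1,\dots,i_l)$ for which the closure $Y$ of $\{e_{i_1}^{c_1}\cdots e_{i_l}^{c_l}x\}$ has maximal dimension. These closures are irreducible and increase when letters are added, so $Y$ contains all of them.

Suppose that a Laurent polynomial $P\neq0$ vanishes on $Y$. Choose $b$ such that $\langle b,\cdot\rangle$ has a unique maximum on the exponents of $P$. By connectedness, some product $\Phi$ of maps $e_i^{t^k}$ carries $0$ to $b$. Then $P(\Phi(x))$ has a single term of top degree in $t$, so it is not zero. This is a contradiction, and hence $Y=T$. By the Frobenius theorem, $\dim Y$ is at most the rank of the distribution generated by the $D_i$. This proves (1).

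(2) On $X$ the same argument applies to every $x\in T_+$, with $t$ large and real. So the orbit of $x$ is Zariski dense, and it meets $X^\circ$. By Chow's theorem it is open in $T_+$. Since $T_+$ is connected, there is only one orbit. ∎

We use the following theorem of Handelman [H]. Suppose that a real Laurent polynomial $P$ and its restrictions to all faces of its Newton polytope are positive on $T_+$. Then $P$ is a ratio of Laurent polynomials with positive coefficients.

**Proposition 3.2.** *Let $X,Y$ be positive, with tori $T,T'$, and let $\mathcal{UD}(X)$ be connected. Let $R\colon X\to Y$ be a birational map commuting with the $e_i^c$. If $R$ is regular at one point of $T_+$ and sends it into $T_+'$, then $R$ is positive.*

*Proof.* By Proposition 3.1(2), $R$ is regular on all of $T_+$ and maps it into $T_+'$. Write a coordinate of $R$ as $P/Q$, with coprime real Laurent polynomials $P,Q$ that are positive on $T_+$.

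Fix $b\in\mathbb Z^d$. Choose a word in the $e_i^{t^k}$ carrying $0$ to $b$ on $X$. It carries $0$ to some $b'$ on $Y$. Let $\Psi_t$ and $\Psi_t'$ be the corresponding maps (3.1). Then
$$t^{-b'}R(t^by)=\Psi_t'\bigl(R(\Psi_t^{-1}y)\bigr).$$
The right side is regular along $\{\infty\}\times T_+$, with non-zero coordinates.

Divide $P(t^by)$ and $Q(t^by)$ by their top powers of $t$. The results are coprime in $\mathbb C[t^{-1},y^{\pm1}]$. Hence neither vanishes on $\{\infty\}\times T_+$. As $b$ varies, this says that no face polynomial of $P$ or $Q$ vanishes on $T_+$. The face polynomials are limits of positive functions, so they are positive. Handelman's theorem now applies. ∎

## 4. Product Structure on Affine Geometric Crystals

**Theorem 4.1.** *Let $\mathfrak g\ne A_1^{(1)},A_2^{(2)}$. If all powers of $X$ are geometric crystals, then $X$ satisfies (S).*

Fix two distinct indices, call them $1$ and $2$, and forget the others. The order $m$ of $s_1s_2$ is finite. Let $\mathfrak f=\bigoplus_\beta\mathfrak f_\beta$ be the free Lie algebra on $E_1,E_2$, and let $\mathfrak r_0$ be the ideal generated by the two Serre elements.

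With $\mathfrak f$ in place of $\mathfrak n$, the objects $D_v$, $\rho$ and the formulas (2.5) make sense without (S). Let $\mathfrak r$ be the ideal of those $v\in\mathfrak f$ for which $D_v=0$ on all powers of $X$. By (2.5), $\rho_x(\mathfrak r)\subset\mathfrak r$. So it suffices to prove that $\mathfrak r=\mathfrak r_0$.

Let $\mathsf G$ be the adjoint group of this rank two type. Let $\mathsf B$ be its lower Borel subgroup, $\mathsf T$ its torus and $\mathsf U$ its upper unipotent subgroup. Then $\operatorname{Lie}\mathsf U=\mathfrak f/\mathfrak r_0$ has dimension $m$. We regard $\gamma=(\gamma_1,\gamma_2)$ as a map to $\mathsf T$.

By [BK], $\mathsf B$ is a geometric crystal with $x_i(s)\cdot g=x_i(s)\,g\,x_i(-s')$, where $x_i(s)=\exp(sE_i)$ on the right side. Its $D_i,\gamma_i^{\pm1},\varepsilon_i$ are regular, and its multiplication is compatible with (2.1).

### 4.1. A universal group

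Let $\mathcal A$ be the commutative algebra with two derivations $D_1,D_2$ that is freely generated by $\gamma_i^{\pm1},\varepsilon_i$, subject to the first two relations in (2.3). Its elements define functions on every pre-geometric crystal. We grade $\mathcal A$ by $\deg\gamma_i=0$ and $\deg\varepsilon_i=\deg D_i=\alpha_i$.

The product formulas (2.1) and (2.3) make $\mathcal A$ a graded bialgebra. It is a Hopf algebra, because its part of degree zero is $\mathbb C[\mathsf T]$. The elements of height at most $d$ generate the coordinate ring of an algebraic group $\Gamma_d=N_d\rtimes\mathsf T$ with $N_d$ unipotent. For $d\geq1$, the weights $-\alpha_1,-\alpha_2$ occur once in $\operatorname{Lie}N_d$.

Evaluation gives maps $\mu\colon (X^\circ)^p\to\Gamma_d$ with $\mu(x,y)=\mu(x)\mu(y)$. It also gives a homomorphism $\mu\colon\mathsf B\to\Gamma_d$ that is the identity on $\mathsf T$.

**Lemma 4.2.** *Let $f\in\mathcal A':=\mathcal A[\varepsilon_1^{-1},\varepsilon_2^{-1}]$.*

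1. *Fix $x\in(X^\circ)^k$. If $f(x,y)=0$ for generic $y\in X^p$ and all $p\ge1$, then $f$ vanishes on all powers of $X$.*
2. *If $f$ vanishes on all powers of $X$, then its component of largest height vanishes on $\mathsf B$.*

*Proof.* Clear denominators, and take $d$ large. Let $\Gamma\subset\Gamma_d$ be the closure of the semigroup generated by $\mu(X^\circ)$. A closed subsemigroup of an algebraic group is a subgroup. So $\mu(x)\Gamma=\Gamma$, which gives (1).

The map $\gamma\colon X\to\mathsf T$ is dominant, so $\Gamma$ maps onto $\mathsf T$. Hence $\Gamma'=g^{-1}\Gamma g$ contains $\mathsf T$ for some $g\in N_d$.

Suppose that $\operatorname{Lie}\Gamma'$ did not contain the weight $-\alpha_i$. Then $\varepsilon_i=0$ on $\Gamma'$, so $\varepsilon_i=\kappa(1-\gamma_i^{-1})$ on $X$ for a constant $\kappa$. This is incompatible with the behaviour of $\varepsilon_i\neq0$ and $\gamma_i$ under $e_i^c$. So $\operatorname{Lie}\Gamma'$ contains both weights, and $\Gamma'\supset\mu(\mathsf B)$.

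Thus $f(g\,\cdot\,g^{-1})$ vanishes on $\mu(\mathsf B)$. Conjugation by $g\in N_d$ does not change the top component of $f$. The ideal of $\mu(\mathsf B)$ is graded, since $\mu(\mathsf B)\supset\mathsf T$. This gives (2). ∎

### 4.2. Verma relations

Let $(i_1,\dots,i_{2m})=(1,2,1,2,\dots)$. For $t=t_0\in\mathsf T$ and a point $y=y_0$, put
$$c_k=\alpha_{i_k}(t_{k-1}),\qquad t_k=s_{i_k}(t_{k-1}),\qquad y_k=e_{i_k}^{c_k}y_{k-1}.$$
The Verma relation says that $y_{2m}=y_0$.

We have $y_k=x_{i_k}(q_k)\cdot y_{k-1}$ with $q_k=(c_k-1)/\varepsilon_{i_k}(y_{k-1})$. The element $\tau=\gamma(y_k)t_k$ does not depend on $k$. Therefore the parameter $s'$ of (2.2) at the $k$-th step is
$$q_k'=\frac{q_k}{c_k\gamma_{i_k}(y_{k-1})}=\frac{q_k}{\alpha_{i_k}(\tau)},\qquad \tau=\gamma(y)t.\tag{4.1}$$
Expand
$$L=\log\bigl(\exp(q_{2m}E_{i_{2m}})\cdots\exp(q_1E_{i_1})\bigr)$$
as a formal power series in $\log t$. Its coefficients are universal elements of $\mathcal A'\otimes\mathfrak f$. Their $\mathfrak f_\beta$-components have degree $-\beta$ in $\mathcal A'$ and do not involve $\gamma$. On $\mathsf B$ they are therefore invariant under right translation by $\mathsf T$.

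**Lemma 4.3.** *The values on $\mathsf B$ of the coefficients of $L$ generate the ideal $\mathfrak r_0$.*

*Proof.* Let $\mathfrak r_1$ be the ideal that they generate. It is graded, by the action of $\mathsf T$ on $\mathsf B$.

For generic $g\in\mathsf B$, the Verma relation shows that $x_{i_{2m}}(q_{2m})\cdots x_{i_1}(q_1)$ lies in $\mathsf U\cap g\mathsf Ug^{-1}$, which is trivial. So this product is $1$, and $\mathfrak r_1\subset\mathfrak r_0$.

Fix a generic $t$, and put $v=x_{i_m}(q_m)\cdots x_{i_1}(q_1)$. By (4.1), $v(g\tau^{-1})v^{-1}\in\mathsf B$. The $q_k$ are non-zero, so $v\in\mathsf Bw_0\mathsf B$, and $\mathsf B\cap v^{-1}\mathsf Bv$ is a maximal torus. The element $g\tau^{-1}$ lies in this torus and has diagonal part $t^{-1}$. So it is determined by $v$. Since $g\tau^{-1}$ ranges over a variety of dimension $m$, the tuple $(q_1,\dots,q_m)$ is dense in $\mathbb C^m$. The same holds for $(q_{m+1},\dots,q_{2m})$.

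Let $Q$ be the unipotent group of a finite-dimensional graded quotient of $\mathfrak f/\mathfrak r_1$. In $Q$, the two sets of alternating products $x_1(*)x_2(*)\cdots$ and $x_2(*)x_1(*)\cdots$ of length $m$ have the same closure. This closure is stable under left multiplication by both $x_1(*)$ and $x_2(*)$, so it is $Q$. Hence $\dim\mathfrak f/\mathfrak r_1\le m$, and $\mathfrak r_1=\mathfrak r_0$. ∎

**Lemma 4.4.** *At a generic point of any power of $X$, the coefficients of $L$ and of $\tau^{-1}L$ lie in $\mathfrak r$. Here $\tau$ acts on $\mathfrak f_\beta$ by $\tau^\beta$.*

*Proof.* Fix $x\in(X^\circ)^k$ and a function $f$ on $X^k$ that is regular at $x$. Project the Verma relation on $X^k\times X^p$ to $X^k$. By (2.2) we get
$$\bigl(\exp(-D_{L(x,y)})f\bigr)(x)=f(x)\qquad\text{for generic }y\in X^p,$$
where $L(x,y)$ is treated as a constant series in $\mathfrak f$.

With $x$ and $f$ fixed, each coefficient of this identity says that an element of $\mathcal A'$ vanishes at $(x,y)$. By Lemma 4.2(1), the identity still holds when $L(x,y)$ is replaced by $L(y)$, for generic $y$ in any power of $X$. Since $x$ and $f$ are arbitrary, $D_{L(y)}=0$ on $X^k$. This is the first assertion.

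Now apply the trivial transformation $\exp(-D_{L(y)})$ at a point $(y,x)\in X^p\times X^k$. By (2.2) and (4.1), it acts on $x$ as $\exp(-D_{\tau^{-1}L(y)})$. This gives the second assertion. ∎

### 4.3. Proof of Theorem 4.1

Choose a graded complement $\mathfrak c$ to $\mathfrak r_0$ in $\mathfrak f$. We first show that $\mathfrak r\cap\mathfrak c=0$.

Let $v\ne0$ lie in the intersection, and let $v'$ be its top component. By Lemma 4.2(2), $D_{v'}\gamma_j=0$ on $\mathsf B$ for $j=1,2$. This means that the Cartan component of $\operatorname{Ad}(g^{-1})v'$ vanishes for all $g\in\mathsf B$. That is impossible, since successive brackets with the $F_i$ take a non-zero element of $\operatorname{Lie}\mathsf U$ of a given height to a non-zero element of $\operatorname{Lie}\mathsf T$.

It remains to prove that $\mathfrak r_0\subset\mathfrak r$. Let $\lambda=\sum_\beta\lambda_\beta$ be a linear form on $\mathfrak f$ vanishing on $\mathfrak r$. We must show that $\lambda(\mathfrak r_0)=0$. Since $\mathfrak r\cap\mathfrak c=0$, we may assume that $\lambda|_{\mathfrak c}$ is concentrated in one weight $\beta_0$.

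Let $L'=\operatorname{ad}E_{j_1}\cdots\operatorname{ad}E_{j_l}(L)$ for any word $j_1,\dots,j_l$. By Lemma 4.4, on all powers of $X$ we have $\lambda(L')=\lambda(\tau^{-1}L')=0$. Hence
$$\sum_{\beta\ne\beta_0}(\tau^{-\beta}-\tau^{-\beta_0})\,\lambda_\beta(L')=0.$$
Suppose that $\lambda_\beta\ne0$ for some $\beta\neq\beta_0$, and let $d$ be the least height of such a $\beta$. The terms of height $d$ form the top component of this sum. By Lemma 4.2(2) their sum vanishes on $\mathsf B$.

Right translation by $\mathsf T$ changes $\tau$ arbitrarily and does not change $L'$. By independence of characters, $\lambda_\beta(L')=0$ on $\mathsf B$ for each $\beta\ne\beta_0$ of height $d$. By Lemma 4.3, these $\lambda_\beta$ vanish on $\mathfrak r_0$. They also vanish on $\mathfrak c$, which contradicts the choice of $d$.

So $\lambda=\lambda_{\beta_0}$ is homogeneous. Lemma 4.2(2) gives $\lambda(L')=0$ on $\mathsf B$, and Lemma 4.3 gives $\lambda(\mathfrak r_0)=0$. ∎

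## 5. M-matrices

### 5.1. Loop groups

We use the principal realization of $\mathfrak g$ [Kac, Chapter 8]. There are a simple Lie algebra $\dot{\mathfrak g}$, an automorphism $\sigma$ of finite order $N$, and a primitive $N$-th root of unity $\zeta$, such that
$$\mathfrak n=\{v\in u\,\dot{\mathfrak g}[u]\mid v(\zeta u)=\sigma v(u)\}.$$
The $u$-degree is the height. Put $z=u^N$. Multiplication by $z$ shifts weights by a positive multiple of $\delta$. The Lie algebra $\mathfrak L=\mathbb C(z)\,\mathfrak n$ is absolutely simple over $\mathbb C(z)$.

Let $G$ be the adjoint group of $\dot{\mathfrak g}$. The identity component $H$ of $G^\sigma$ is a torus, and the $\alpha_i$ identify it with $\{(\gamma_i)\mid\prod\gamma_i^{a_i}=1\}$. The group $G^\sigma$ permutes the lines $\mathbb CE_i$. Let $\mathcal G$ be the group of rational maps $M\colon\mathbb P^1\dashrightarrow G$ with $M(\zeta u)=\sigma M(u)$ that are regular at $\infty$ and satisfy $M(\infty)\in H$.

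We need two standard decompositions; see [PR] and its appendix.

*At $u=0$.* Let $\widehat U\subset G(\mathbb C[[u]])^\sigma$ be the subgroup of loops with value $1$ at $0$. Let $\mathcal N$ be generated by $G^\sigma$ and the standard lifts $\bar s_i$ of the simple reflections. Then $\widetilde W=\mathcal N/H$ is the extended affine Weyl group, and
$$G(\mathbb C((u)))^\sigma=\bigsqcup_{n\in\mathcal N}\widehat Un\widehat U.$$
The orbit $\widehat Un\widehat U/\widehat U$ is an affine space of dimension $\ell(n)$. If $\ell(nn')=\ell(n)+\ell(n')$, then $\widehat Un\widehat Un'\widehat U=\widehat Unn'\widehat U$. Otherwise this product meets only cells of length less than $\ell(n)+\ell(n')$.

*At $a\in\mathbb C^\times$.* Put $\mathcal O_a=\mathbb C[[u-a]]$. The $G(\mathcal O_a)$-orbits $\mathrm{Gr}^\lambda$ in the affine Grassmannian are indexed by dominant coweights $\lambda$. We have $\dim\mathrm{Gr}^\lambda=|\lambda|:=\sum_{\alpha>0}\langle\alpha,\lambda\rangle$. A product of loops of types $\lambda$ and $\lambda'$ has type at most $\lambda+\lambda'$ in the dominance order.

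Dividing $\mathrm{Gr}^\lambda$ by the successive congruence subgroups presents it as an iterated affine bundle over a partial flag variety. Each step is modelled on a quotient of the tangent bundle of that flag variety.

Fix a set $\mathcal S$ of representatives for $\mathbb C^\times/\langle\zeta\rangle$. The *type* of $M\in\mathcal G$ is the pair $(\mathbf d,n)$, where $\mathbf d(a)$ is its type at $a\in\mathcal S$ and $M\in\widehat Un\widehat U$. The function $\mathbf d$ has finite support, and it plays the role of Drinfeld polynomials. Put
$$Z=Z_0\times Z_1,\qquad Z_0=\widehat Un\widehat U/\widehat U,\qquad Z_1=\prod_{a\in\mathcal S}\mathrm{Gr}^{\mathbf d(a)}.$$
This variety is smooth and simply connected.

A loop $M$ of type $(\mathbf d,n)$ gives the point $\pi(M)=(M\widehat U,(MG(\mathcal O_a))_a)$ of $Z$. This point determines $M$. Indeed, if $\pi(M)=\pi(M')$, then $M^{-1}M'$ is regular on $\mathbb P^1$ with value $1$ at $0$.

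The groups $\widehat U$ and $\prod_aG(\mathcal O_a)$ act on $Z_0$ and $Z_1$ through algebraic groups $K_0$ and $K_1$, which we take to act faithfully. By the Chinese remainder theorem, $\mathfrak n$ maps onto the Lie algebra of $K=K_0\times K_1$. So the elements $x_i(s)=\exp(sE_i)$ generate $K$, which is transitive on $Z$. The isotropy algebra of $\pi(M)$ in $\mathfrak n$ is $\mathfrak n\cap\operatorname{Ad}(M)\mathfrak n$.

### 5.2. Subalgebras of finite codimension

**Lemma 5.1.** *Let $\mathfrak a\subset\mathfrak n$ be a subalgebra of finite codimension.*

1. *We have $\mathfrak a\supset P\mathfrak n$ for some non-zero $P\in\mathbb C[z]$.*
2. *Let $\theta$ be an isomorphism of $\mathfrak a$ onto another such subalgebra. Then $\theta$ extends uniquely to an automorphism of $\mathfrak L$ that is semilinear over a substitution $z\mapsto qz+b$.*

*Proof.* (1) The kernel $\mathfrak a_1$ of the action of $\mathfrak a$ on $\mathfrak n/\mathfrak a$ has finite codimension. So it spans $\mathfrak L$ over $\mathbb C(z)$. The space $[\mathfrak a_1,\mathfrak n]\subset\mathfrak a$ is a $\mathbb C[z]$-module, and it has full rank because $\mathfrak L$ is perfect.

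(2) Let $\mathcal M(\mathfrak a)\subset\operatorname{End}_{\mathbb C(z)}\mathfrak L$ be the associative $\mathbb C$-algebra generated by $\operatorname{ad}\mathfrak a$. It acts faithfully on $\mathfrak a$, so $\theta$ induces an isomorphism $\mathcal M(\mathfrak a)\cong\mathcal M(\theta\mathfrak a)$.

By (1) and Burnside's theorem, $\mathcal M(\mathfrak a)$ contains a $\mathbb C[z]$-submodule of full rank in $\operatorname{End}_{\mathbb C(z)}\mathfrak L$. So its centre consists of scalars, lies in $\mathbb C[z]$, and contains a non-zero ideal of $\mathbb C[z]$. The isomorphism of the two centres extends to an automorphism $\phi$ of $\mathbb C(z)$. This automorphism preserves their common integral closure $\mathbb C[z]$, so $\phi(z)=qz+b$. We have $\theta(fv)=\phi(f)\theta(v)$ for $f$ in the centre, and this gives the extension. ∎

### 5.3. Construction of the M-matrix

We call $X$ *admissible* if it satisfies (S) and every product of rescalings of $X$ is transitive. Then the invariant function $\prod\gamma_i^{a_i}$ is constant. We call $X$ *normalized* if this constant is $1$; in that case $\gamma$ takes values in $H$.

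**Proposition 5.2.** *Let $X$ be admissible and normalized. There is a unique rational family $M=M_X$ of elements $M(x)\in\mathcal G$ with $M(x)(\infty)=\gamma(x)$ and*
$$M(x_i(s)\cdot x)=x_i(s)\,M(x)\,x_i(-s').\tag{5.1}$$

*Proof.* For $x\in X^\circ$ put $\mathfrak n_x=\{v\in\mathfrak n\mid D_v(x)=0\}$. This subalgebra has finite codimension, so it contains some $P\mathfrak n$. Now $P\mathfrak n$ is an ideal of $\mathfrak n$, and $X$ is transitive. So the fields $D_v$ with $v\in P\mathfrak n$ vanish to infinite order at $x$, and hence identically.

By (2.4), $\rho_x$ is a Lie homomorphism on $\mathfrak n_x$. Let $\theta_x$ be its extension from Lemma 5.1. For $v\in P\mathfrak n$, formula (2.4) gives
$$-D_i\,\theta(v)=\gamma_i^{-1}[E_i,\theta(v)]-\theta([E_i,v]).$$
Since $ds'/ds=\gamma_i(x_i(s)\cdot x)^{-1}$, this integrates to
$$\theta_{x_i(s)\cdot x}=\operatorname{Ad}x_i(s')\circ\theta_x\circ\operatorname{Ad}x_i(-s).\tag{5.2}$$
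In particular, the substitution $z\mapsto qz+b$ does not depend on $x$. On leading terms at $u=\infty$, the map $\rho_x$ acts as $\operatorname{Ad}\gamma(x)^{-1}$, which commutes with $z$. So $q=1$.

We claim that $b=0$. Let $X'$ be obtained from $X$ by multiplying $\gamma_0$ by $\kappa$. This replaces $\rho_x$ by $\chi\rho_x$, where $\chi$ is the automorphism with $\chi(E_i)=\kappa^{-\delta_{i0}}E_i$. Choose $\kappa$ so that $\chi$ is semilinear over $z\mapsto-z$. Since $X'\times X$ is transitive, (2.5) gives, for generic $(x,y)$,
$$\mathfrak n=\chi\rho_x(\mathfrak n_x)+\mathfrak n_y=(\mathfrak n\cap\chi\theta_x\mathfrak n)+(\mathfrak n\cap\theta_y^{-1}\mathfrak n).$$

For $v\in\mathfrak n$, the non-leading coefficients $f(z)$ of the characteristic polynomial of $\operatorname{ad}v$ vanish at $z=0$. For $\chi\theta_xv$ and $\theta_y^{-1}v$ these coefficients are $f(b-z)$ and $f(z-b)$. Both vanish at $z=b$.

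If $b\neq0$, evaluate the displayed equality at a point with $u^N=b$. We find that $\dot{\mathfrak g}$ is the sum of two subalgebras consisting of nilpotent elements. Each has dimension less than $\frac12\dim\dot{\mathfrak g}$, which is a contradiction.

So $\theta_x$ is $\mathbb C(z)$-linear. It is therefore an equivariant rational map $\mathbb P^1\dashrightarrow\operatorname{Aut}\dot{\mathfrak g}$, with value $\operatorname{Ad}\gamma(x)^{-1}$ at $\infty$. Hence $\theta_x=\operatorname{Ad}M(x)^{-1}$ with $M(x)\in\mathcal G$. This loop is rational in $x$, because $\theta_x(v)=P^{-1}\rho_x(Pv)$. Formula (5.1) is (5.2).

Conversely, (5.1) says that $M^{-1}(D_i+E_i)M=D_i+\gamma_i^{-1}E_i$. This forces $\rho_x(v)=\operatorname{Ad}M(x)^{-1}v$ for $v\in P\mathfrak n$, so $M$ is unique. ∎

By uniqueness, isomorphisms preserve M-matrices. If $X$, $Y$ and $X\times Y$ are admissible and normalized, then (2.2) gives
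$$M_{X\times Y}(x,y)=M_X(x)M_Y(y).\tag{5.3}$$
By (5.1) and transitivity, the type of $M_X(x)$ does not depend on $x\in X^\circ$. We denote it by $(\mathbf d_X,n_X)$.

For $h\in H$, let $Xh$ be obtained by multiplying each $\gamma_i$ by $\alpha_i(h)$. Then $M_{Xh}=M_Xh$ and $n_{Xh}=n_Xh$.

### 5.4. Classification

**Theorem 5.3.** *Let $X$ and $Y$ be admissible and normalized.*

1. *The map $\pi\circ M_X\colon X\to Z$ is birational. In particular $\dim X=\ell(n_X)+\sum_a|\mathbf d_X(a)|$.*
2. *We have $X\cong Y$ if and only if $(\mathbf d_X,n_X)=(\mathbf d_Y,n_Y)$. The isomorphism is then unique.*
3. *$X$ is a geometric crystal.*

*Proof.* (1) The map commutes with the $x_i(s)$, so it is dominant.

Take a generic $(x_1,\dots,x_p)\in X^p$, and put $\Lambda_k=\operatorname{Ad}(M(x_1)\cdots M(x_k))\mathfrak n$ and $\Lambda=\bigcap_{k=0}^{p-1}\Lambda_k$. Each $\Lambda_{k-1}/(\Lambda_{k-1}\cap\Lambda_k)$ has dimension $\dim Z$. So $\Lambda$ has codimension at most $(p-1)\dim Z$ in $\mathfrak n$.

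Let $P$ be as in the previous proof. By (2.5), the fields $D_v$ with $v\in P\Lambda$ vanish at $(x_1,\dots,x_p)$. Since $X^p$ is transitive,
$$p\dim X\le(p-1)\dim Z+\deg P\cdot\dim\dot{\mathfrak g}.$$
Letting $p\to\infty$ gives $\dim X=\dim Z$.

The normalization of $Z$ in $\mathbb C(X)$ is a finite covering. Its branch locus is stable under all $x_i(s)$, so it is empty. Since $Z$ is simply connected, the degree is one.

(2) Suppose that the types agree. By (1) and the injectivity of $\pi$, there is a unique birational map $R$ with $M_Y\circ R=M_X$. It commutes with the $x_i(s)$ and preserves $\gamma$. So it preserves $\varepsilon_i=-D_i\gamma_i/(2\gamma_i)$ and commutes with the $e_i^c$. Conversely, every isomorphism preserves M-matrices.

(3) Let $J\subset I$ be a two-element subset of finite type. Project the expansion of $M(x)$ at $\infty$ to the Levi subgroup attached to $J$. We get a map $X\to\mathsf B$, and by (5.1) it preserves $\gamma_i,\varepsilon_i$ and commutes with $e_i^c$ for $i\in J$.

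So the $q_k$ of §4.2 are those of $\mathsf B$. As in Lemma 4.3, $x_{i_{2m}}(q_{2m})\cdots x_{i_1}(q_1)=1$. By (4.1) the same holds for the $q_k'$. Thus $M(y_{2m})=M(y_0)$, and $y_{2m}=y_0$ by (1). ∎

## 6. Tropical R Maps

### 6.1. Types of products

**Lemma 6.1.** *If $X$, $Y$ and $X\times Y$ are admissible and normalized, then*
$$\mathbf d_{X\times Y}=\mathbf d_X+\mathbf d_Y,\qquad n_{X\times Y}=n_Xn_Y,\qquad \ell(n_Xn_Y)=\ell(n_X)+\ell(n_Y).$$

*Proof.* By (5.3) we have $\mathbf d_{X\times Y}(a)\le\mathbf d_X(a)+\mathbf d_Y(a)$ for each $a$, and $\ell(n_{X\times Y})\le\ell(n_X)+\ell(n_Y)$. Dimensions add under products. So Theorem 5.3(1) forces equality everywhere, and the product rule of §5.1 applies. ∎

**Lemma 6.2.** *Let $w,w'\in\widetilde W$. If the length is additive on the semigroup that they generate, then $ww'=w'w$.*

*Proof.* The group $\widetilde W$ acts faithfully on a Euclidean space, with linear parts in a finite Weyl group $W_0$. The length of $w$ is the number of walls separating the fundamental alcove $A$ from $wA$. The length of a translation by $\nu$ is $\sum_{\alpha>0}c_\alpha|\alpha(\nu)|$, with constants $c_\alpha>0$. So any two translations in the semigroup lie in a common closed chamber. If they are $W_0$-conjugate, they are equal.

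Put $k=|W_0|$. Then $w^k$ and $w'^k$ are translations, by $\mu$ and $\mu'$ say. Put $\nu=\mu+\mu'$. The conjugates $w^{k-1}w'^kw$ and $w'^{k-1}w^kw'$ of the translation by $\nu$ lie in the semigroup. So the linear parts of $w$ and $w'$ fix $\nu$. They are therefore products of reflections fixing $\nu$.

Let $W'$ be generated by the reflections in the walls parallel to $\nu$. Each of $w,w'$ is a translation times an element of $W'$, and the translations in $\widetilde W$ normalize $W'$. Hence the commutator of $w$ and $w'$ lies in $W'$.

A wall parallel to $\nu$ is parallel to $\mu$ and $\mu'$, because these lie in a common closed chamber. Such a wall does not separate $A$ from $w^kA$. By additivity of length, it does not separate $A$ from $wA$. The same holds for $w'$. So $w$ and $w'$ preserve the $W'$-alcove containing $A$. Since $W'$ acts freely on its alcoves, the commutator is trivial. ∎

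### 6.2. Positivity

The next argument is modelled on the uniqueness of invariant control sets on flag manifolds [ST].

**Proposition 6.3.** *Let $X,Y$ be positive, admissible and normalized, with connected ultra-discretizations. Let $h\in H$, and let $R\colon X\to Yh$ be an isomorphism. Then $R$ is positive, and $\alpha_i(h)>0$ for all $i$.*

*Proof.* The complex conjugate $\bar R$ is an isomorphism $X\to Y\bar h$. By Theorem 5.3(2), $h=\bar h$ and $R=\bar R$.

Identify $X$ and $Yh$ birationally with $Z$. Since $Z$ is homogeneous, their common real structure extends to $Z$ and to $K$. It respects the factors: $K_1$ is the last term of the derived series of $K$, and $K_0$ is its centralizer.

By Proposition 3.1(2), the two identifications are local isomorphisms at all positive points. Let $O,O'\subset Z(\mathbb R)$ be the images of the two positive parts. These sets are open. They are stable under the semigroup $\Sigma\subset K(\mathbb R)$ generated by the $x_i(s)$ with $s>0$. This semigroup has non-empty interior, because the $x_i(s)$ generate $K$. We show that $O\cap O'\neq\emptyset$.

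The group $K_0(\mathbb R)$ is nilpotent and connected, and it is transitive on $Z_0(\mathbb R)$. It is generated by the image $\Sigma_0$ of $\Sigma$. In a nilpotent group, any two elements of a subsemigroup have a common left multiple in it. Hence $K_0(\mathbb R)=\Sigma_0^{-1}\Sigma_0$. So the projections of $O$ and $O'$ to $Z_0(\mathbb R)$ meet.

The image of $\Sigma$ in the semisimple quotient of $K_1$ is Zariski dense. A Zariski dense subsemigroup of a real semisimple group contains a loxodromic element [BQ, Chapter 6]. Take $g\in\Sigma$ with loxodromic image. On the flag variety underlying $Z_1$, it has a contracting fixed point that attracts a Zariski dense open set. By the description of $\mathrm{Gr}^\lambda$ in §5.1, $g$ also contracts each successive affine fibre over this point. Hence a Zariski dense open subset of $Z_1$ is attracted to one point $y_\infty\in Z_1(\mathbb R)$.

Choose $(y_0,y_1)\in O$ and $(y_0,y_1')\in O'$ with $y_1,y_1'$ in this subset. After applying a high power of $g$, we may assume that $y_1$ and $y_1'$ are arbitrarily close to $y_\infty$. The semigroup $\Sigma$ contains a non-empty open set $V_0\times V_1$, and the orbit $K_1(\mathbb R)y_\infty$ is open. So $V_1y_1$ meets $V_1y_1'$, and $O$ meets $O'$.

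Thus $R$ sends a positive point to a positive point. Proposition 3.2 shows that $R$ is positive. Comparing the $\gamma_i$ at these two points gives $\alpha_i(h)>0$. ∎

### 6.3. Existence and uniqueness of tropical R maps

*Proof of the Main Theorem.* By Theorem 4.1, each member satisfies (S), and hence so does each product. By (b) and Proposition 3.1, each product is admissible. This remains true after any rescaling of the members.

The constant $\prod\gamma_i^{a_i}$ is positive, so any product can be normalized by multiplying $\gamma_0$ by a positive constant. Two isomorphic products are normalized by the same constant. Theorem 5.3 and Proposition 6.3 now show that all products are geometric crystals, and they give (1). Assertion (3) follows from Theorem 5.3(2) and Lemma 6.1.

We prove (2). First normalize all members. For $\omega\in G^\sigma$ write $\operatorname{Ad}(\omega)E_i=\kappa_i(\omega)E_{\omega(i)}$. Then $\prod\kappa_i^{a_i}$ is a character of the finite group $G^\sigma/H$, so it has absolute value $1$.

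Let $\mathcal N_c$ be generated by the $\bar s_i$ and those $\omega$ with all $|\kappa_i(\omega)|=1$. Then $\mathcal N_c\cap H$ is the compact torus of $H$. Every $n\in\mathcal N$ satisfies $nh\in\mathcal N_c$ for some $h\in H$ with all $\alpha_i(h)>0$. Replacing each member $X$ by a suitable $Xh$, we may therefore assume that $n_X\in\mathcal N_c$ for all $X\in\mathcal F$.

Let $X,Y\in\mathcal F$. By Lemma 6.1, the length is additive on the semigroup generated by $n_X$ and $n_Y$. By Lemma 6.2,
$$n_Xn_Y=n_Yn_Xh\qquad\text{with }h\in\mathcal N_c\cap H.$$
By Lemma 6.1 and Theorem 5.3(2), there is an isomorphism $X\times Y\to(Y\times X)h$. Proposition 6.3 gives $\alpha_i(h)>0$. Since $|\alpha_i(h)|=1$, we get $h=1$.

So we obtain an isomorphism $R_{XY}\colon X\times Y\to Y\times X$. By (5.3), it is characterized by
$$R_{XY}(x,y)=(y',x')\iff M_X(x)M_Y(y)=M_Y(y')M_X(x').$$
The two sides of the Yang–Baxter equation are isomorphisms between the same two products, and so are $R_{YX}R_{XY}$ and the identity. They agree by Theorem 5.3(2). ∎

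Hypothesis (a) was used only to obtain (S). This proves the statement on $A_1^{(1)}$ and $A_2^{(2)}$ in the introduction.

### 6.4. Spectral parameters and examples

Rescale $\mathcal F$ as in the proof above. For $X\in\mathcal F$ and $a\in\mathbb C^\times$, multiply all $\varepsilon_i$ by $a$. The M-matrix becomes $M_X(u/a)$, so $n_X$ changes only by an element of $H$. Rescale $\gamma$ by the element of $H$ that restores $n_X$, and call the result $X(a)$. If $\ell(n_X)=0$, this last step is not needed.

**Corollary 6.4.** *The family $\{X(a)\mid X\in\mathcal F,\ a\in\mathbb C^\times\}$ has a unique tropical R map.*

*Proof.* All products are admissible by Proposition 3.1, and the elements $n_{X(a)}=n_X$ commute. Apply Lemma 6.1 and Theorem 5.3. ∎

**Example 6.5** (The constants are needed). Let $X=\mathcal B_L(A_n^{(1)})$ with $L>0$, as in [KNO2, §5.3]. Its M-matrix [KOTY], in the principal realization, is
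$$\bigl(\operatorname{diag}(l_1^{-1},\dots,l_{n+1}^{-1})-u^{-1}C\bigr)^{-1}\in PGL_{n+1},$$
where $C$ is the cyclic shift. So $n_X=C^{-1}$. Take $h\ne1$ with all $\alpha_i(h)>0$. Then $C^{-1}h$ does not commute with $C^{-1}$. The family $\{X,Xh\}$ satisfies (a) and (b), but $X\times Xh\not\cong Xh\times X$.

**Example 6.6** (Indefinite type). Take the $3\times3$ Cartan matrix with all off-diagonal entries equal to $-2$. Put $w=s_1s_2s_3$ and $w'=s_1s_3s_2$. Every word in $w$ and $w'$ is reduced. So each product of the Schubert cell crystals $X_w$, $X_{w'}$ of [N] is again a Schubert cell crystal. Its ultra-discretization is connected by [KN]. Thus (a) and (b) hold.

The generic isotropy algebra of $X_v$ is conjugate, under the unipotent group, to $\mathfrak n\cap v\mathfrak n$. Its lowest-degree terms determine the inversion set of $v$, and hence $v$. Since $ww'\ne w'w$, no rescaling of the $\gamma_i$ makes $X_w\times X_{w'}$ and $X_{w'}\times X_w$ isomorphic.
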